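\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\Im}{\text{Im}\,}
\renewcommand{\Re}{\text{Re}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Heterotic Threshold corrections from a Minimal Regulator}

\vspace{1.2cm}
Abstract
\end{center}
{\small
The Kaluza-Klein correction to the gauge couplings on a two-torus is computed at finite cut-off for a general regulator. Cut-off errors vanish identically if and only if the regulator has a finite range in position space. For such regulators, positivity conditions give sharp lower bounds on the coefficient of the quadratic divergence. If heavier modes are required to contribute less in the five-dimensional limit, the bound is $\pi/3$ in units of the range, and a single regulator attains it. With its range equal to the self-dual length, this regulator gives the heterotic threshold, less its world-sheet instantons, with no error on the whole fundamental domain of T-duality. It is also shown that no regulator yields the instantons, and that no non-negative one yields the type I threshold. The analysis is extended to tori of higher dimension.
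}

\section{Introduction}

In gauge theories with two compact dimensions, the one-loop correction to the couplings grows like the square of the cut-off \cite{DDG}. The Kaluza-Klein towers responsible for this also appear in the $\cN=2$ sectors of string orbifolds, where the correction is finite and known in closed form \cite{Kap,DKL,BF,ABD}. These models are thus a good place to ask how much of a string result a field theory can produce.

Ghilencea and Groot Nibbelink \cite{GGN} answered this question for large cut-off. They summed the momentum modes with a proper-time regulator and obtained the logarithm of the volume and the full shape dependence of the heterotic threshold, up to errors which vanish as the cut-off is removed. Three differences from string theory remained. The coefficient $\pi/3$ of the volume term had to be inserted by rescaling the cut-off, and was attributed to modular invariance. The world-sheet instantons were missing. Finally, no physical regularisation was found for the type I threshold, which has no volume term.

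Later work included Wilson lines and compared different schemes \cite{G1,G2}, constructed regulators which respect the higher dimensional symmetries \cite{BD}, and allowed general proper-time profiles \cite{Mich}. As far as we know, the leading coefficient has always been treated as a free parameter of the scheme \cite{G0,Mich}, and the agreement with the string has only been asymptotic. On the string side, Rankin-Selberg methods express thresholds as sums over the string spectrum \cite{AFP,ADN}, but these sums include the winding states.

Here we keep the momentum modes only and the cut-off finite, and we let the regulator be a general function of the mass. We find all regulators which are free of cut-off errors. They are those which leave unchanged every particle loop that wraps a cycle longer than some length, the {\it range}. Once the range is fixed, positivity prevents the quadratic divergence from being arbitrarily small. Under a monotonicity condition stated in Section \ref{positivity}, its least coefficient is exactly $\pi/3$, and the minimal regulator is unique. The only input from string theory is then that the range is the self-dual length $2\pi\sqrt{\alpha'}$. The resulting Kaluza-Klein sum {\it equals} the heterotic threshold without instantons, down to the self-dual radius. By contrast, we show that the error of every proper-time scheme exceeds the instanton term itself.

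Some of the tools are borrowed. Smearing a charge over a sphere goes back to Onsager \cite{Ons}, and position space cut-offs of this kind, together with a positivity condition, were developed for renormalisation in flat space in \cite{Iva,IK}. Our minimisation is a problem of Beurling-Selberg type. Such problems were solved in \cite{Vaa,HV} and, for wide classes of radial functions, in \cite{CL}. We claim no novelty for the extremal functions, and derive the three that we use because their Fourier transforms are needed. What is new is the classification of error-free Kaluza-Klein regulators, the resulting bounds on thresholds, and the fact that the heterotic string saturates one of them.

The paper is organised as follows. Section \ref{strings} collects the string results. Section \ref{QFT} contains the field theory calculation and the bounds. Section \ref{link} compares the two, for the heterotic and type I strings and for higher tori. The bounds are proved in Appendix \ref{appbounds}, the minimal regulator is evaluated in Appendix \ref{appkernel}, and the sums for higher tori are computed in Appendix \ref{apphigher}.

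\section{The string thresholds}\label{strings}

We use the conventions of \cite{GGN}. The couplings at a low scale $Q$ are
\be\label{gauge}
\alpha_i^{-1}(Q)=k_i\,\alpha_u^{-1}+\frac{b_i}{2\pi}\ln\frac{M_s}{Q}
+\frac{\overline b_i}{4\pi}\,\Delta+\cdots .
\ee
Here $b_i$ is the beta function of the light states and $\overline b_i$ that of the $\cN=2$ sector. The gauge group independent correction is included in $\alpha_u$. For a torus of radii $R_{1,2}$ and angle $\theta$, and a unit of mass $\mu$, the shape and the area are
\be
U=U_1+iU_2=\frac{R_2}{R_1}\,e^{i\theta},\qquad T_2=\mu^2R_1R_2\sin\theta .
\ee

\subsection*{Heterotic string}

In this case $\mu^2=1/\alpha'$ and $T=T_1+iT_2$, where $T_1$ is the $B$ field. With $\alpha'M_s^2=2e^{1-\gamma_E}/(3\sqrt3\,\pi)$, the result of \cite{Kap,DKL} reads
\be\label{het}
\Delta^H=\frac{\pi}{3}\,T_2-\ln\Big[4\pi^2\alpha'M_s^2\;T_2\,U_2\,|\eta(U)|^4\Big]+W(T),
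\ee
where the world-sheet instantons are
\be\label{W}
W(T)=-\ln\prod_{n\geq1}\big|1-e^{2\pi inT}\big|^4
=4\sum_{N\geq1}\Big(\sum_{n|N}\frac1n\Big)\cos(2\pi NT_1)\,e^{-2\pi NT_2}.
\ee
Dropping $W$ is the same as averaging over $T_1$. Let $\cF=\{|\Re\tau|\leq1/2,\ |\tau|\geq1,\ \Im\tau>0\}$. The duality group $SL(2,\bZ)_T\times SL(2,\bZ)_U\times\bZ_2$ leaves $\Delta^H$ invariant and maps every pair $(T,U)$ into
\be\label{domain}
\cD=\big\{T\in\cF,\ U\in\cF,\ T_2\geq U_2\big\}.
\ee
The last condition is $R_1\geq\sqrt{\alpha'}$.

\subsection*{Type I string}

With $\mu$ now the type I string scale, one $\cN=2$ sector gives \cite{BF,ABD}
\be\label{typeI}
\Delta^I=-\ln\Big[T_2\,U_2\,|\eta(U)|^4\Big]+\text{const},
\ee
where the constant depends on the scheme.

\section{Field theory calculation at finite cut-off}\label{QFT}

The Kaluza-Klein momenta, in units of $\mu$, form a lattice $L^*$ with cell area $1/T_2$. Its dual $L$ labels the closed paths on the torus, of length $2\pi w/\mu$:
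\be
p^2=\frac{M^2_{m_1,m_2}}{\mu^2}=\frac{|m_2-Um_1|^2}{T_2U_2},\qquad
w^2=\frac{T_2}{U_2}\,|k_1+Uk_2|^2,\qquad m_{1,2},\,k_{1,2}\in\bZ .
\ee
As in \cite{GGN}, the spinor algebra is done first and the remaining scalar sum is regularised. A multiplet of mass $\mu p$ then contributes $\overline b_i f(p)/4\pi$, and the field theory counterpart of $\Delta$ is
\be\label{Omega}
\Omega=\sum_{\vec p\in L^*}{}'\,f(p),
\ee
where the prime omits the zero vector. We call $f$ the regulator. It is real, continuous for $p>0$ and independent of the moduli. Light modes must give the usual logarithm, so that for some $\kappa>0$
\be\label{log}
f(p)=\ln(\kappa^2/p^2)+o(1),\qquad p\ra0 .
\ee
In position space $f$ is described by its kernel $g$,
\be\label{kernel}
g(w)=\int d^2p\;f(p)\,e^{2\pi i\,\vec p\cdot\vec w},\qquad
c\equiv g(0),\qquad r(w)\equiv g(w)-\frac{1}{\pi w^2}.
\ee
Since $1/(\pi w^2)$ is the kernel of the unregularised $-\ln p^2$, the function $r$ measures how much a loop of length $w$ is altered. We assume throughout that, for some $\epsilon>0$,
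\be\label{decay}
f(p)=O(p^{-2-\epsilon}),\qquad r(w)=O(w^{-2-\epsilon})
\ee
at large argument. This covers the proper-time cut-off of \cite{GGN},
\be\label{PT}
f_\xi(p)=\int_\xi^\infty\frac{dt}{t}\,e^{-\pi tp^2},\qquad
c=\frac1\xi,\qquad \kappa^2=\frac{e^{-\gamma_E}}{\pi\xi},\qquad
r(w)=-\frac{e^{-\pi w^2/\xi}}{\pi w^2}.
\ee
It also covers the truncated tower $f=\max\{\ln(\kappa^2/p^2),0\}$, for which $r=-J_0(2\pi\kappa w)/(\pi w^2)$.

The sum is easiest to do with Wilson lines, $m_j\ra m_j+\rho_j$. They shift $L^*$ by a vector $\vec a$ with $a^2=|z|^2/(T_2U_2)$, where $z=\rho_2-U\rho_1$. The shifted sum is periodic in $\vec a$ and integrable over a cell, and its Fourier coefficients are $T_2\,g(w)$, $\vec w\in L$. By Kronecker's second limit formula \cite{Siegel}, the periodic function with mean zero and coefficients $T_2/(\pi w^2)$ is $-\ln|\vartheta_1(z|U)/\eta(U)|^2+2\pi U_2\rho_1^2$. Therefore
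\be\label{wilson}
\sum_{\vec p\in L^*}f(|\vec p+\vec a|)=c\,T_2-\ln\left|\frac{\vartheta_1(z|U)}{\eta(U)}\right|^2+2\pi U_2\,\rho_1^2
+T_2\sum_{\vec w\in L}{}'\,r(w)\cos(2\pi\,\vec a\cdot\vec w).
\ee
The last sum converges absolutely. Both sides are continuous for $\vec a\notin L^*$, so they agree pointwise there. We now subtract the zero mode $f(a)$ and let $z\ra0$, using (\ref{log}) and $\vartheta_1'(0|U)=2\pi\eta(U)^3$. For all $T_2$ and $U$ this gives
\be\label{master}
\Omega=c\,T_2-\ln\Big[4\pi^2\kappa^2\,T_2\,U_2\,|\eta(U)|^4\Big]+\cR,\qquad
\cR=T_2\sum_{\vec w\in L}{}'\,r(w).
\ee
Inserting (\ref{PT}) and neglecting $\cR$, one recovers the main formula of \cite{GGN}. Thus $c$ is the coefficient of the quadratic divergence and $\cR$ is the cut-off error.

\subsection{Regulators without cut-off errors}\label{finite}

We say that $f$ has {\it range} $\ell$ if $r(w)=0$ for all $w\geq\ell$. Then $\cR=0$ on every torus whose closed paths all have $w\geq\ell$, and the last sum in (\ref{wilson}) vanishes as well. On smaller tori $\cR$ is a finite sum.

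The converse holds under a much weaker hypothesis than $\cR=0$. Take a rectangular torus with $x=\mu R_1$ fixed and $y=\mu R_2\ra\infty$, so that $w^2=k_1^2x^2+k_2^2y^2$. By (\ref{decay}), the sum of $r(w)$ over $k_2\neq0$ is $O(y^{-1-\epsilon})$. Also $-\ln|\eta(iy/x)|^4=\pi y/(3x)+o(1)$. Hence
\be\label{5D}
\lim_{y\ra\infty}\frac{\Omega}{y}=c\,x+\frac{\pi}{3x}+2x\sum_{n\geq1}r(nx).
\ee

\medskip\noindent
{\it If the limit (\ref{5D}) equals $Ax+\pi/(3x)$ for a constant $A$ and all $x\geq\ell$, then $c=A$ and $f$ has range $\ell$.}

\medskip\noindent
Indeed, the hypothesis says that $s(x)\equiv\sum_{n\geq1}r(nx)$ equals $(A-c)/2$ for $x\geq\ell$. Since $s(x)\ra0$ at large $x$, this constant is zero. M\"obius inversion, allowed because $\sum_{k,n}|r(knx)|<\infty$, writes $r(x)$ as a linear combination of the $s(kx)$, $k\geq1$. Thus $r(x)=0$ for $x\geq\ell$.

Proper-time schemes never have finite range. Let
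\be\label{profile}
f(p)=\int_0^\infty\frac{dt}{t}\,\chi(t)\,e^{-\pi tp^2},\qquad 0\leq\chi\leq1 .
\ee
Then $g(w)=\int_0^\infty du\,\chi(1/u)\,e^{-\pi w^2u}$ and $c=\int_0^\infty du\,\chi(1/u)$. With $\Theta$ the step function,
\be\label{PTerror}
r(w)+\frac{e^{-\pi cw^2}}{\pi w^2}
=\int_0^\infty du\,\Big[\chi(1/u)-\Theta(c-u)\Big]\Big[e^{-\pi w^2u}-e^{-\pi w^2c}\Big]\leq0,
\ee
because the two brackets have opposite signs. At given $c$, the sharp cut-off of \cite{GGN} is therefore the most accurate of these schemes. All terms of $\cR$ are negative, and the two with $k_1=\pm1$, $k_2=0$ give
\be\label{PTbound}
-\cR\geq\frac{2U_2}{\pi}\,e^{-\pi c\,T_2/U_2}.
\ee

\subsection{Positivity and the quadratic divergence}\label{positivity}

Finite range alone leaves $c$ arbitrary. This changes if the modes are required to contribute with a definite sign. For $R_2\ra\infty$, the modes of level $m_1$ combine into a five-dimensional multiplet, which contributes $y\,f_5(|m_1|/x)$, with
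\be
f_5(p)=\int_{-\infty}^{\infty}dk\;f\big(\sqrt{p^2+k^2}\,\big).
\ee
We consider three conditions, in increasing order of strength:
\begin{itemize}
\item[(P)] $f\geq0$: every multiplet contributes with the sign of its beta function.
\item[(S)] $f_5$ is non-increasing: on a circle, heavier five-dimensional multiplets contribute less.
\item[(M)] $f$ is non-increasing: heavier four-dimensional multiplets contribute less.
\end{itemize}
The profiles (\ref{profile}) and the truncated tower satisfy all three. The following is proved in Appendix \ref{appbounds}.

\medskip\noindent
{\it A regulator of range $\ell$ obeys}
\be\label{bounds}
c\,\ell^2\geq
\begin{cases}
\displaystyle c_2=\frac4\pi\int_0^\infty ds\;s\,\frac{K_0(s)}{I_0(s)}\approx0.80 & \text{under (P)},\\[2.5ex]
c_3=\pi/3 & \text{under (S)},\\[1ex]
c_4=4/\pi & \text{under (M)}.
\end{cases}
\ee
{\it In each case equality holds for exactly one regulator.}

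\medskip
The second inequality has a short direct proof. The Fourier transform of $f_5$ on the line is $g$, so Poisson re-summation gives, for $x\geq\ell$,
\be\label{circle}
\sum_{m\in\bZ}f_5(|m|/x)=x\sum_{n\in\bZ}g(|n|x)=c\,x+\frac{\pi}{3x}.
\ee
Under (S) the left side cannot decrease with $x$. The derivative of the right side at $x=\ell$ must then be non-negative, which is $c\,\ell^2\geq\pi/3$. It is less obvious that this value can be reached, and in only one way.

Choose $\mu$ such that $\ell=1$. The {\it minimal regulator} for (S) is
\be\label{fstar}
f_*(p)=\int_{-\infty}^\infty dk\,F_3\big(\sqrt{p^2+k^2}\,\big),\qquad
F_3(q)=\frac2\pi\,\frac{\sin^2\pi q}{q^2}\int_0^\infty\frac{m^2\,dm}{(q^2+m^2)\sinh^2\pi m}.
\ee
It is positive and is $O(p^{-3})$ at large mass. In Appendix \ref{appkernel} we find
\be\label{gstar}
g_*(w)=\frac{(1-w)(1-\pi w\cot\pi w)}{\pi w^2}\quad(0<w<1),\qquad \kappa_*=2e^{-1-\gamma_E}.
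\ee
From (\ref{master}), for every torus,
\be\label{result}
\Omega_*=\frac\pi3\,T_2-\ln\Big[16\pi^2e^{-2-2\gamma_E}\,T_2\,U_2\,|\eta(U)|^4\Big]
-\frac{T_2}{\pi}\sum_{\vec w\in L,\ 0<w<1}\frac{1+\pi(1-w)\cot\pi w}{w}.
\ee
This formula and the bounds (\ref{bounds}) are our central results. No limit has been taken in (\ref{result}), and no use has been made of string theory. Its last sum is empty unless the torus has a cycle shorter than the range. When there is no such cycle, the first three terms of (\ref{wilson}) with $c=\pi/3$ are exact too. This turns the large cut-off formula with Wilson lines of \cite{G1,G2} into an identity.

\section{Comparison with string theory}\label{link}

\subsection{The heterotic case}

Set $\mu^2=1/\alpha'$, so that the range is the circumference of the self-dual circle. For $U\in\cF$ one has $|k_1+Uk_2|\geq1$ for all $(k_1,k_2)\neq(0,0)$. Therefore $w^2\geq T_2/U_2\geq1$ on $\cD$, and the last sum in (\ref{result}) is absent.

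The constants under the logarithms of (\ref{het}) and (\ref{result}) differ only through the scale at which the massless modes are subtracted. In (\ref{gauge}), the massless states of the $\cN=2$ sector give $\ln(M_s^2/Q^2)$, in units of $\overline b_i/4\pi$. In field theory they give $\ln(\kappa_*^2\mu^2/Q^2)$, by (\ref{log}). Including them on both sides,
\be\label{match}
\ln\frac{\kappa_*^2\mu^2}{Q^2}+\Omega_*=\ln\frac{M_s^2}{Q^2}+\Delta^H-W(T)
\qquad\text{for all }(T,U)\in\cD .
\ee
Thus every heterotic vacuum has a duality frame in which the momentum modes give exactly the $B$-averaged threshold.

Conversely, the string singles out $f_*$.

\medskip\noindent
{\it Suppose that $f$ satisfies (S), and that on rectangular tori $\Omega-\Delta^H=o(R_2)$ as $R_2\ra\infty$, for each fixed $R_1\geq\ell\sqrt{\alpha'}$. Then $\ell\geq1$. If $\ell=1$, then $f=f_*$.}

\medskip\noindent
To see this, note that $\Delta^H/y\ra(\pi/3)(x+1/x)$ by (\ref{het}). By Section \ref{finite}, $f$ has range $\ell$ and $c=\pi/3$. Both claims now follow from (\ref{bounds}) and its case of equality.

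The same argument applies to the other two conditions. The smallest radius down to which the agreement can be exact is $\sqrt{3c_d/\pi}\,\sqrt{\alpha'}$, and a rescaled extremal regulator attains it:
\begin{center}
\begin{tabular}{l|ccc}
condition & (P) & (S) & (M)\\ \hline
smallest $R_1/\sqrt{\alpha'}$ & $\approx0.88$ & $1$ & $2\sqrt3/\pi\approx1.10$
\end{tabular}
\end{center}

\subsubsection{Analysis -- the volume term and the instantons}

Eq.\ (\ref{circle}) explains why the string saturates the bound (S). The five-dimensional heterotic coupling $(\pi/3)(x+1/x)$ is invariant under $x\ra1/x$, and so is stationary at $x=1$. A monotonic sum over momentum modes can follow it down to this point and no further. On the field theory side $\pi/3$ is $2\zeta(2)/\pi$, the sum of $1/(\pi n^2)$ over loops which wrap the circle $n\neq0$ times. The area of $\cF$ is not needed.

This does not make the quadratic divergence independent of the scheme. What is fixed is its least value at given range, and that value depends on the positivity condition imposed. In particular $f_*$ does not satisfy (M), since $\pi/3<4/\pi$.

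The accuracy of (\ref{match}) cannot be obtained with a proper-time profile. Consider any profile (\ref{profile}) adjusted to $c=\pi/3$. This includes the rescaled cut-off of \cite{GGN}, and also their heterotic regularisation, for which $\chi(t)$ is the width of $\cF$ at height $t$. From (\ref{W}) we have $|W|\leq4e^{-2\pi T_2}/(1-e^{-2\pi T_2})^2$. On $\cD$ both $T_2$ and $U_2$ are at least $\sqrt3/2$, so (\ref{PTbound}) gives
\be
|\cR|\geq\frac{\sqrt3}{4\pi}\big(1-e^{-\pi\sqrt3}\big)^2\exp\Big[2\pi\Big(1-\frac{\pi}{3\sqrt3}\Big)T_2\Big]\,|W|
\geq0.136\,e^{2.48\,T_2}\,|W| .
\ee
The factor multiplying $|W|$ exceeds one on all of $\cD$ and grows exponentially with the area. In these schemes the cut-off error is always larger than the instantons. With $f_*$ the instantons are the entire difference.

It was argued in \cite{GGN} that the instantons are out of reach of field theory. This can be proved for all regulators at once.

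\medskip\noindent
{\it Fix any value of $T_1$. There is no regulator for which $\Omega-\Delta^H$ is constant on a non-empty open set of $(T_2,U)$.}

\medskip\noindent
We use the Laplace equation familiar from Eisenstein series, see e.g.\ \cite{OP}. Each non-zero momentum has $p^2=n^2/(T_2\,\Im\gamma U)$, with an integer $n$ and $\gamma\in SL(2,\bZ)$. So each term of (\ref{Omega}) is a continuous function of the product $T_2\,\Im\gamma U$. The hyperbolic Laplacian is invariant under $\gamma$, and hence each term is annihilated, as a distribution, by
\be
\square=U_2^2\big(\partial_{U_1}^2+\partial_{U_2}^2\big)-T_2^2\,\partial_{T_2}^2 .
\ee
The sum converges locally uniformly, so $\square\,\Omega=0$. On the other hand, (\ref{het}) gives $\square\,\Delta^H=-T_2^2\,\partial_{T_2}^2W$, which is real analytic in $T_2$. By (\ref{W}) it is not identically zero, because $\cos2\pi T_1$ and $\cos4\pi T_1$ never vanish together. This proves the claim.

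\subsection{The type I case}

The threshold (\ref{typeI}) has no term linear in $T_2$. By (\ref{master}), a regulator which reproduces it at large area and fixed shape has $c=\int d^2p\,f=0$. Since $f$ is positive at small mass, it must be negative somewhere. The physical regularisation sought in \cite{GGN} therefore does not exist if every multiplet is to contribute with the sign of its beta function.

If the agreement is exact for all tori with $w\geq\ell$, one can say more. Then $f$ has range $\ell$, and eq.\ (\ref{sumrule}) gives
\be
\sum_{k\geq1}\frac{4}{\pi J_1(j_k)^2}\;f\Big(\frac{j_k}{\pi\ell}\Big)=-c_2 ,
\ee
where $j_k$ are the positive zeros of $J_0$. The negative weight is thus of order one, at masses of order the inverse range or above.

Regulators of this kind exist for every $\ell$. An example, modelled on the cancellation between the annulus and the M\"obius strip \cite{BF}, is
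\be
f_I(p)=2f_*(\ell p)-f_*(\ell p/\sqrt2).
\ee
It obeys (\ref{log}), and its kernel is $2\ell^{-2}[g_*(w/\ell)-g_*(\sqrt2\,w/\ell)]$. This vanishes at $w=0$ and equals $1/(\pi w^2)$ for $w\geq\ell$. Hence $f_I$ gives (\ref{typeI}) exactly on all tori with $w\geq\ell$.

\subsection{Tori of higher dimension}\label{higher}

The integral of the Narain partition function over $\cF$ also occurs for a torus of dimension $d\geq3$, in protected couplings such as the type II $R^4$ term. Let $V$ be the cell volume of $L$, and let $\zeta_L(s)=\sum'w^{-2s}$ be defined by analytic continuation. Without its instantons, and up to a constant, the integral is \cite{KP,AFP}
\be\label{Id}
\frac\pi3\,V+\frac V\pi\,\zeta_L(1).
\ee
In field theory a mode now contributes $F^{(0)}(p)=\pi^{1-d/2}\,\Gamma(d/2-1)\,p^{2-d}$, whose Fourier transform in $\bR^d$ is again $1/(\pi w^2)$. A regulator is a function $F$, continuous for $p>0$, such that $F-F^{(0)}$ has a finite limit $h_0$ at $p=0$. We define $g$, $c$ and $r$ by (\ref{kernel}) with $d^dp$, and replace the exponent in (\ref{decay}) by $-d-\epsilon$. Appendix \ref{apphigher} gives
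\be\label{masterd}
\sum_{\vec p\in L^*}{}'\,F(p)=c\,V+\frac V\pi\,\zeta_L(1)-h_0+V\sum_{\vec w\in L}{}'\,r(w).
\ee

\medskip\noindent
{\it For $d=3$ there is exactly one regulator $F\geq0$ which reproduces (\ref{Id}), up to a constant, on all tori with $w\geq1$. It is the function $F_3$ of (\ref{fstar}). For $d\geq4$ there is none.}

\medskip\noindent
Indeed, take a rectangular torus with one radius $x\geq1$ fixed and the others equal and tending to infinity. Dividing by $V$, we get $c+2\sum_{n\geq1}r(nx)=\pi/3$. As in Section \ref{finite}, this forces $c=\pi/3$ and range one. By (\ref{masterd}) these two properties are also sufficient. For $d=3$, Appendix \ref{appbounds} shows that $F_3$ is the only non-negative function which has them. For $d\geq4$ it gives $c\geq4/\pi>\pi/3$. On a three-torus, then, non-negativity alone leads to the string coefficient.

\section{Conclusions}

We evaluated the Kaluza-Klein threshold on a two-torus at finite cut-off, and showed that the regulators without cut-off errors are those of finite range. Positivity bounds their quadratic divergence from below. For regulators which are monotonic in the five-dimensional limit, the bound is the heterotic value $\pi/3$, and it selects a unique function $f_*$.

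With this function, the large cut-off comparison of \cite{GGN} becomes the identity (\ref{match}) on the whole fundamental domain of T-duality. Within the same class the identity cannot be extended to smaller radii, and no regulator at all can supply the instantons. For the type I string exact regulators exist as well, but they must change sign.

All of this concerns the one-loop mode sum at zero external momentum. We have not constructed a Lagrangian which implements $f_*$ at higher loops, nor treated the gauge group independent part of the heterotic threshold.

\section*{Appendix}
\appendix
\def\theequation{\thesection-\arabic{equation}}

\section{Proof of the bounds}\label{appbounds}
\setcounter{equation}{0}

Let $\cP_d$ be the set of kernels $g$ such that $g(|\vec w|)$ is the Fourier transform of a finite positive measure on $\bR^d$. Restricting $g$ to a subspace projects the measure, so $\cP_{d+1}\subset\cP_d$.

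Condition (P) says that $g\in\cP_2$. For the other two we use the fact that the uniform measure on a sphere in $\bR^{n+2}$ projects to the uniform measure on a ball in $\bR^n$. An integrable, non-increasing radial function on $\bR^n$ is a positive superposition of such balls. It is therefore the projection of a finite, positive, rotation invariant measure on $\bR^{n+2}$. Applied to $f_5$ with $n=1$, this shows that (S) implies $g\in\cP_3$. Applied to $f$ with $n=2$, it shows that (M) implies $g\in\cP_4$.

The rescaling $f(p)\ra f(p/\ell)$ sends $g(w)$ to $\ell^2g(\ell w)$, so we may set $\ell=1$. We prove the following for $d=2,3,4$.

\medskip\noindent
{\it If $g\in\cP_d$ and $g(w)=1/(\pi w^2)$ for $w\geq1$, then $g(0)\geq c_d$. Equality holds for exactly one kernel $g_d$.}

\subsection{The extremal functions}

Put $\nu=d/2-1$, and let $\sigma$ be the uniform probability measure on the sphere of radius $1/2$ in $\bR^d$. Its Fourier transform is
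\be
\varphi(p)=\Gamma(\nu+1)\Big(\frac{2}{\pi p}\Big)^{\nu}J_\nu(\pi p).
\ee
Let $Y_m$ be the Fourier transform of $1/(p^2+m^2)$. An elementary integration gives $\int d\varrho_d(m)\,Y_m(w)=1/(\pi w^2)$ with the following positive measures on $m\geq0$:
\be
\begin{array}{lll}
d=2:\quad & Y_m=2\pi K_0(2\pi mw),\quad & d\varrho_2=2m\,dm,\\[0.5ex]
d=3: & Y_m=\pi e^{-2\pi mw}/w, & d\varrho_3=(2/\pi)\,dm,\\[0.5ex]
d=4: & Y_0=1/w^2, & \varrho_4=\text{mass $1/\pi$ at $m=0$}.
\end{array}
\ee
We define
\be\label{Fd}
F_d(p)=\varphi(p)^2\int\frac{d\varrho_d(m)}{(p^2+m^2)\,\varphi(im)^2}\ \geq0 .
\ee
This function is smooth for $p>0$, is $O(p^{-d-1})$ at infinity, and has double zeros at $p_k=j_k/\pi$, where $j_k$ are the positive zeros of $J_\nu$. For $d=3$ it is the function in (\ref{fstar}).

Its integral follows from $\int_0^\infty dp\,p\,J_\nu(\pi p)^2/(p^2+m^2)=I_\nu(\pi m)K_\nu(\pi m)$, see \cite{GR} (6.541). With $S_d$ the area of the unit sphere in $\bR^d$,
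\be
\int d^dp\,F_d=S_d\int d\varrho_d(m)\;m^{2\nu}\,\frac{K_\nu(\pi m)}{I_\nu(\pi m)}.
\ee
For $d=2$ this is $c_2$. For $d=3$ it is $8\pi\int_0^\infty dm\,m/(e^{2\pi m}-1)=\pi/3$. For $d=4$ the limit $m\ra0$ gives $4/\pi$.

The kernel of $F_d$ is
\be\label{gd}
g_d=\int d\varrho_d(m)\;\frac{\sigma*\sigma*Y_m}{\varphi(im)^2}.
\ee
Away from the origin $\nabla^2Y_m=(2\pi m)^2Y_m$. The mean value theorem for this equation gives $\sigma*Y_m=\varphi(im)Y_m$ for $w>1/2$. Applying it twice gives $\sigma*\sigma*Y_m=\varphi(im)^2Y_m$ for $w>1$. Hence $g_d=1/(\pi w^2)$ for $w\geq1$, and $g_d(0)=c_d$.

The corresponding regulators on the two-torus are the projections of $F_d$ to the plane. They are $F_2$, $f_*$ and
\be
2\pi\int_p^\infty dq\,q\,F_4(q)=2\int_p^\infty\frac{dq}{q}\Big[\frac{2J_1(\pi q)}{\pi q}\Big]^2 .
\ee
The first satisfies (P) and the last (M). For $f_*$ one has $f_5(p)=2\pi\int_p^\infty dq\,q\,F_3(q)$, so (S) holds. All three are integrable, continuous for $p>0$ and $O(p^{-3})$. Each differs from $f_\xi$ by a function with integrable Fourier transform. That difference is thus continuous at $p=0$, which proves (\ref{log}).

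\subsection{Lower bound and uniqueness}

We need the quadrature formula of Frappier and Olivier \cite{FO}, in the form proved by Grozev and Rahman \cite{GrR}. If $h$ is even and entire, of exponential type at most $2\pi$, and $p^{2\nu+1}h(p)$ is integrable on $(0,\infty)$, then
\be\label{quad}
\int_0^\infty dp\;p^{2\nu+1}h(p)=\frac{2}{\pi^{2\nu+2}}\sum_{k\geq1}\frac{j_k^{2\nu}}{J_{\nu+1}(j_k)^2}\;h(p_k).
\ee
For $d=3$ one has $p_k=k$, and this is the Poisson formula for $p^2h(p)$.

Let $g$ be the Fourier transform of any finite real measure on $\bR^d$, radial and equal to $1/(\pi w^2)$ for $w\geq1$. Then $g-g_d$ is continuous and supported in the unit ball. Its inverse transform $h$ is an even entire function of $p$, with
\be\label{growth}
|h(z)|\leq C\,e^{2\pi|\Im z|}.
\ee
The measure therefore has density $F=F_d+h$. Since it is finite, $h$ is integrable on $\bR^d$. Now $h(p_k)=F(p_k)$, and (\ref{quad}) gives the sum rule
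\be\label{sumrule}
g(0)=c_d+\frac{2S_d}{\pi^{d}}\sum_{k\geq1}\frac{j_k^{2\nu}}{J_{\nu+1}(j_k)^2}\;F(p_k).
\ee
If $g\in\cP_d$ then $F\geq0$ for all $p>0$, so $g(0)\geq c_d$.

Suppose that equality holds. Then $F(p_k)=0$ for all $k$. Since $F$ is smooth and non-negative, also $F'(p_k)=0$. So $h$ vanishes to second order at every zero $\pm p_k$ of $\varphi$, and $P=h/\varphi^2$ is entire. Consider the squares centred at the origin with half-side $n+\nu/2+1/4$, for large integer $n$. On their boundaries the asymptotic form of $J_\nu$ gives
\be
|\varphi(z)|\geq C'\,|z|^{-\nu-1/2}\,e^{\pi|\Im z|}.
\ee
By (\ref{growth}), $P$ grows at most like a power on these boundaries, and is therefore a polynomial. On the real axis $p^{d-1}\varphi(p)^2$ behaves like a constant times $\cos^2(\pi p-\nu\pi/2-\pi/4)$. Hence $p^{d-1}h$ is integrable only if $P=0$. Thus $g=g_d$, which completes the proof.

\section{The minimal regulator in position space}\label{appkernel}
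\setcounter{equation}{0}

We evaluate (\ref{gd}) for $d=3$ and $0<w<1$. Put $M=2\pi m$, so that $\varphi(im)^2=4\sinh^2(M/2)/M^2$. Under $\sigma*\sigma$ the distance $s$ from the origin has density $2s$ on $[0,1]$. Averaging $Y_m$ over spheres of radius $s$,
\begin{align}
\sigma*\sigma*Y_m&=\frac{\pi}{Mw}\int_0^1ds\,\big[e^{-M|w-s|}-e^{-M(w+s)}\big]\nonumber\\
&=\frac{\pi}{M^2w}\big[2-2e^{-Mw}-e^{-M(1-w)}+e^{-M(1+w)}\big].
\end{align}
We insert $1/(4\sinh^2(M/2))=\sum_{n\geq1}ne^{-nM}$ and integrate term by term, all terms being positive:
\begin{align}
\pi w\,g_*(w)&=\sum_{n\geq1}\Big[\frac{2w}{n+w}+\frac{1-w}{n+1-w}-\frac{1+w}{n+1+w}\Big]\nonumber\\
&=(1-w)\sum_{n\geq1}\Big[\frac1{n-w}-\frac1{n+w}\Big]=(1-w)\Big[\frac1w-\pi\cot\pi w\Big].
\end{align}
In the second line the last two terms were shifted by one unit, and their boundary contributions cancel. This is the kernel in (\ref{gstar}). As a check, it tends to $\pi/3$ for $w\ra0$ and to $1/\pi$ for $w\ra1$.

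To find $\kappa_*$ we use that $f_*-f_\xi$ at $p=0$ equals $\int d^2w\,(g_*-g_\xi)$. The integral of $g_\xi$ over a large disc of radius $\Lambda$ is $\ln(\pi\Lambda^2/\xi)+\gamma_E+o(1)$. With (\ref{PT}) and one integration by parts,
\begin{align}
\ln\kappa_*^2&=2\pi\int_0^1dw\,w\,g_*(w)-2\ln\pi-2\gamma_E\nonumber\\
&=2\int_0^1dw\,\ln\frac{\pi w}{\sin\pi w}-2\ln\pi-2\gamma_E=2\ln2-2-2\gamma_E .
\end{align}

Binet's formula for the digamma function $\psi$ puts (\ref{fstar}) in the form
\be\label{trigamma}
F_3(q)=\frac{2\sin^2\pi q}{\pi^2q}\Big[\psi'(q)-\frac1q-\frac1{2q^2}\Big].
\ee
This identifies $1-qF_3(q)$ with the function $H(q)$ of \cite{Vaa}, which interpolates the sign function at the integers. It also shows that $F_3(q)=1/q-2+O(q)$, so that $F_3$ is a regulator in the sense of Section \ref{higher}.

\section{Kaluza-Klein sums on higher tori}\label{apphigher}
\setcounter{equation}{0}

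We first prove (\ref{masterd}) for the regulator $\tilde F(p)=\int_1^\infty dt\,t^{d/2-2}e^{-\pi tp^2}$, which has
\be
\tilde c=1,\qquad \tilde h_0=\frac{1}{1-d/2},\qquad \tilde r(w)=-\int_0^1\frac{dt}{t^2}\,e^{-\pi w^2/t}.
\ee
For $\Re s>d/2$ we write $\zeta_L(s)$ as a proper-time integral and split it at $t=1$. For $t>1$ we use $V\sum_Le^{-\pi w^2/t}=t^{d/2}\sum_{L^*}e^{-\pi tp^2}$. This gives
\be
V\,\frac{\Gamma(s)}{\pi^{s}}\,\zeta_L(s)=V\int_0^1\frac{dt}{t^{1+s}}\sum_{L}{}'\,e^{-\pi w^2/t}
+\int_1^\infty\frac{dt}{t^{1+s-d/2}}\sum_{L^*}{}'\,e^{-\pi tp^2}+\frac{1}{s-d/2}-\frac Vs .
\ee
Both integrals are entire in $s$. At $s=1$ the four terms on the right are $-V\sum'\tilde r$, $\sum'\tilde F$, $\tilde h_0$ and $-\tilde c\,V$, which is (\ref{masterd}).

For a general regulator, $F-\tilde F$ is continuous on $\bR^d$ with value $h_0-\tilde h_0$ at the origin. Both it and its Fourier transform decay at least like the power $-d-\epsilon$, so Poisson re-summation applies \cite{SW}:
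\be
h_0-\tilde h_0+\sum_{L^*}{}'\,(F-\tilde F)=V(c-\tilde c)+V\sum_{L}{}'\,(r-\tilde r).
\ee
Adding the result for $\tilde F$ gives (\ref{masterd}).

\begin{thebibliography}{99}
\bibitem{DDG} K.R. Dienes, E. Dudas and T. Gherghetta, Nucl. Phys. B {\bf 537} (1999) 47 [hep-ph/9806292].
\bibitem{Kap} V.S. Kaplunovsky, Nucl. Phys. B {\bf 307} (1988) 145; Erratum B {\bf 382} (1992) 436.
\bibitem{DKL} L.J. Dixon, V. Kaplunovsky and J. Louis, Nucl. Phys. B {\bf 355} (1991) 649.
\bibitem{BF} C. Bachas and C. Fabre, Nucl. Phys. B {\bf 476} (1996) 418 [hep-th/9605028].
\bibitem{ABD} I. Antoniadis, C. Bachas and E. Dudas, Nucl. Phys. B {\bf 560} (1999) 93 [hep-th/9906039].
\bibitem{GGN} D.M. Ghilencea and S. Groot Nibbelink, ``String threshold corrections from field theory,'' hep-th/0204094.
\bibitem{G1} D.M. Ghilencea, ``Wilson lines corrections to gauge couplings from a field theory approach,'' hep-th/0305085.
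\bibitem{G2} D.M. Ghilencea, ``Regularisation techniques for the radiative corrections of Wilson lines and Kaluza-Klein states,'' hep-th/0311187.
\bibitem{BD} S. Bauman and K.R. Dienes, ``New regulators for quantum field theories with compactified extra dimensions I, II,'' arXiv:0712.3532, arXiv:0801.4110.
\bibitem{Mich} Y. Michinobu, ``Kaluza-Klein tower thresholds and scheme dependence of the species scale,'' arXiv:2607.04602.
\bibitem{G0} D.M. Ghilencea, ``String corrections to gauge couplings from a field theory approach,'' hep-ph/0212197.
\bibitem{AFP} C. Angelantonj, I. Florakis and B. Pioline, ``A new look at one-loop integrals in string theory,'' arXiv:1110.5318.
\bibitem{ADN} S. Abel, K.R. Dienes and L.A. Nutricati, ``On the running of gauge couplings in string theory,'' arXiv:2303.08534.
\bibitem{Ons} L. Onsager, J. Phys. Chem. {\bf 43} (1939) 189.
\bibitem{Iva} A.V. Ivanov, ``Explicit cutoff regularization in coordinate representation,'' arXiv:2209.01783; ``On a criterion for a cutoff regularization in the coordinate representation,'' arXiv:2403.09218.
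\bibitem{IK} A.V. Ivanov and I.V. Korenev, ``Quasi-local probability averaging in the context of cutoff regularization,'' arXiv:2603.28235.
\bibitem{Vaa} J.D. Vaaler, Bull. Amer. Math. Soc. {\bf 12} (1985) 183.
\bibitem{HV} J.J. Holt and J.D. Vaaler, Duke Math. J. {\bf 83} (1996) 203.
\bibitem{CL} E. Carneiro and F. Littmann, ``Extremal functions in de Branges and Euclidean spaces,'' Adv. Math. {\bf 260} (2014) 281; part II, Amer. J. Math. {\bf 139} (2017) 525.
\bibitem{Siegel} C.L. Siegel, {\it Advanced Analytic Number Theory}, Tata Institute, 1980, Chapter 1.
\bibitem{OP} N.A. Obers and B. Pioline, Commun. Math. Phys. {\bf 209} (2000) 275 [hep-th/9903113].
\bibitem{KP} E. Kiritsis and B. Pioline, Nucl. Phys. B {\bf 508} (1997) 509 [hep-th/9707018].
\bibitem{GR} I.S. Gradshteyn and I.M. Ryzhik, {\it Table of Integrals, Series and Products}, Academic Press.
\bibitem{FO} C. Frappier and P. Olivier, Math. Comp. {\bf 60} (1993) 303.
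\bibitem{GrR} G.R. Grozev and Q.I. Rahman, Math. Comp. {\bf 64} (1995) 715.
\bibitem{SW} E.M. Stein and G. Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces}, Princeton, 1971, Chapter VII, Corollary 2.6.
\end{thebibliography}

\end{document}
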